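\documentclass[12pt]{amsart}
\usepackage{geometry, amssymb}
\title{$K_1$ of localised Iwasawa algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}

\maketitle
\tableofcontents

\section{Introduction}
Fix a prime $p$ and the ring of integers $O$ of a finite extension $k$ of $\Q_p$. Let $\G=H\rtimes\Gamma$, with $H$ finite and $\Gamma\cong\Z_p$. Noncommutative $p$-adic $L$-functions lie in $K_1(\Lambda_O(\G)_S)$, where $S$ is the Ore set of Coates et al.\ \cite{CFKSV}. For $p$ odd, $O$ unramified and $\G$ pro-$p$, M. Kakde \cite{Ka1,Ka2}, extending work of K. Kato \cite{Kato3}, identified $K_1(\Lambda_O(\G))/SK_1$ with a group of tuples cut out by norm relations and congruences (see also \cite{SV}, and \cite{RW1} for the parallel work of J. Ritter and A. Weiss). For the localisation, his theorem says that the analogous conditions are necessary, so that there is a map
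\[
\theta^G_S:K_1(\Lambda_O(\G)_S)\rightarrow\Phi^G_S.
\]
Here $G$ is the quotient of $\G$ by a central open subgroup of $\Gamma$.

We determine the kernel and the cokernel of this map (theorem \ref{main2}). The kernel is infinite as soon as $SK_1(O[G])\neq1$. The congruences are in general \emph{not} sufficient. Exactly one further condition is needed: orders of zeros and poles must be divisible by Schur indices. Both statements rest on a result which holds for every $p$, every $O$ and every finite $H$ (theorem \ref{main1}). It says that $K_1(\Lambda_O(\G)_S)$ injects into $K_1$ of the $p$-adic completion, and it gives the image.

The logarithm is not available before completion. Our main tool is instead a theorem on the division algebras occurring in the total ring of fractions $Q$ of $\Lambda_O(\G)$: an element of reduced norm one which is close to $1$ is a product of commutators, each having one entry close to $1$ (theorem \ref{comm}). Its proof needs the equality $SK_1(Q)=1$. That equality is studied, and left open, by Ritter and Weiss in \cite{RW2}, so we include a proof. Apart from Kakde's work, the two substantial results that we quote are theorem \ref{kato}, due to Kato, and theorem \ref{cpt}, due to T. Chinburg, G. Pappas and M. J. Taylor.

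\subsection{The set up}
Choose a topological generator $\gamma$ of $\Gamma$ and $e\geq0$ such that $t=\gamma^{p^e}$ is central. Put $G=\G/\Gamma^{p^e}$ and $R=O[[t-1]]$. Let $\pi$ be a uniformiser of $O$ and $\wh R$ the completion of $R_{(\pi)}$. We write
\[
\Lambda=\Lambda_O(\G),\quad A=\Lambda_S,\quad B=\wh{\Lambda_S},\quad Q=A[1/p],\quad \wh Q=B[1/p].
\]
The elements $h\gamma^j$, with $h\in H$ and $0\leq j<p^e$, form the \emph{standard basis} of $\Lambda$ over $R$. It is permuted by conjugation. The set $S$ consists of those $f$ for which $\Lambda/\Lambda f$ is finitely generated over $O$, that is, vanishes at $(\pi)$. Hence $A=R_{(\pi)}\otimes_R\Lambda$ and $B=\wh R\otimes_R\Lambda$. Both rings are semilocal, so their units surject onto $K_1$, and $A^\times=Q\cap B^\times$. Words such as ``close'' and ``dense'' refer to the $p$-adic topology.

Let $\wh R'$ be the completion of $\Lambda_O(\Gamma)_{(\pi)}$ and put $B'=\wh R'\otimes_{\wh R}B$. If $g_\Gamma\in\wh R'$ is the image of $g\in\G$ in $\Gamma$, then $g\mapsto g_\Gamma\cdot(g\bmod\Gamma^{p^e})$ identifies $B'$ with the group ring $\wh R'[G]$.

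We denote centres by $Z(\ )$, reduced norms by $\nr$, and the kernel of $\nr$ on $K_1$ by $SK_1$. Group commutators are $[x,y]=xyx^{-1}y^{-1}$. We use two standard facts about a ring $\mathcal A$. If $I$ is an ideal in its radical, the kernel of $K_1(\mathcal A)\to K_1(\mathcal A/I)$ is the image of $1+I$. If $1+ab$ is a unit, it has the same class in $K_1(\mathcal A)$ as $1+ba$ (Vaserstein's identity). For standard facts on simple algebras we refer to \cite{GS}.

\subsection{Two lemmas on elements close to $1$}

\begin{lemma}\label{small}
Let $\mathcal A$ be $\Lambda$, $B$ or $B'$, and let $n\geq2$ satisfy $p^n\in p|G|\Z_p$. Modulo $[\mathcal A^\times,\mathcal A^\times]$, every $u\in1+p^n|G|\mathcal A$ is congruent to a central element $c\in1+p^n\mathcal A$. If $\nr(u)=1$, then $c=1$.
\end{lemma}
\pf For $a\in p^n\mathcal A$ we have
\[
\Big(1+\sum_{g\in G}gag^{-1}\Big)\prod_{g\in G}[1+a,g]=1+|G|a+\epsilon(a),
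\]
where $\epsilon(a)$ is a series with integer coefficients in the conjugates of $a$, with no terms of degree less than two. The map $a\mapsto(u-1-\epsilon(a))/|G|$ is a contraction of $p^n\mathcal A$. Its fixed point gives the first claim. If $\nr(c)=1$, then $c$ has finite order, and $1+p^2\mathcal A$ is torsion free. \qed

\medskip
Put $\Lambda_0=\bigoplus_{j\geq0}O[H]\gamma^j$. We call $g\in O[t]$ distinguished if it is so as a polynomial in $t-1$.

\begin{lemma}\label{weier}
Let $n\geq1$ and $x\in1+p^nA$. There is $u\in1+p^n\Lambda$ such that $f=ux$ has the form $1-r/g$, where $g$ is distinguished and $r\in p^n\Lambda_0$ has smaller degree in $\gamma$ than $g$. The element $f$ is a unit of $\Lambda_0[1/g']$ for some distinguished $g'$. If $x$ is central, then $u$ and $r$ may be taken central.
\end{lemma}
\pf Choose a distinguished $g$ with $gx\in g+p^n\Lambda$. Let $V\subset\Lambda_0$ consist of the elements of smaller degree than $g$. Weierstrass division in $R$ shows that $(u,r)\mapsto ug+r$ is a bijection $\Lambda\oplus V\to\Lambda$. The map $(u,r)\mapsto ugx+r$ is congruent to it modulo $p^n$, so it is also bijective. Write $g=ugx+r$. Then $u\equiv1$ and $r\equiv0$ modulo $p^n$. Since $V$ is stable under conjugation, uniqueness gives the last claim.

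As $g-r$ is monic in $\gamma$, the module $\Lambda_0/\Lambda_0(g-r)$ is free of finite rank over $O$, and $t-1$ is nilpotent on it modulo $\pi$. So it is killed by a distinguished $g_1$, and we take $g'=gg_1$. \qed

\section{Reduced norms}

\subsection{The simple components}
For odd $p$ the structure of $Q$ has been worked out by I. Lau \cite{Lau} and B. Forr\'as \cite{Fo}. We need a description by Brauer classes, valid for all $p$.

Let $\mathcal P=\bigoplus_{j\in\Z}k[H]\gamma^j$, so that $\Lambda[1/p]=\mathcal P\otimes_{k[t^{\pm1}]}R[1/p]$. This graded ring has a semisimple part of degree zero and a unit of degree one. By the graded Wedderburn theorem it is a finite product of matrix rings $\mathcal P_i$ over skew Laurent polynomial rings $\mathcal D_i=\Delta[X^{\pm1};\tau]$. Here $\Delta$ is a division algebra of finite dimension over $k$, and $X$ has positive degree.

Fix $i$. Put $L=Z(\Delta)$ and $k_i=L^\tau$. Let $O_i$, $\pi_i$ and $\mathbb F$ be the ring of integers, a uniformiser and the residue field of $k_i$. The centre of $\mathcal P_i$ is $k_i[Y^{\pm1}]$, with $Y\in\Delta^\times X^{[L:k_i]}$. As $t$ is central of degree $p^e$, its component is $b_0Y^{q_0}$ with $b_0\in k_i^\times$, and both $q_0$ and $[L:k_i]$ are powers of $p$.

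Put $d=\gcd(q_0,\ord b_0)$ and $q=q_0/d$. Choose $b\in k_i$ such that $b_0/b^d$ is a principal unit, and integers $a,j$ with $aq-j\ord b=1$. Put
\begin{equation}\label{monomials}
t_i=bY^q,\qquad\varpi=\pi_i^aY^j.
\end{equation}
Then $O_i[[t-1]][t_i]=O_i[[t_i-1]]$, and $\varpi^q$ is $\pi_i$ times a unit of this ring. So $O_i[[t_i-1]][\varpi]$ is a regular local ring with parameters $\varpi$ and $t_i-1$. Inverting $p$ in it gives
\[
\mathcal R_i=k_i[Y^{\pm1}]\otimes_{k[t^{\pm1}]}R[1/p],
\]
which is therefore a principal ideal domain. Its maximal ideals are the closed points of $\mathbb G_m=\operatorname{Spec}k_i[Y^{\pm1}]$ at which $|t-1|<1$. We denote this set by $\Sigma_i$.

The fraction field $F_i$ of $\mathcal R_i$ has a single valuation above $(\pi)$, with uniformiser $\varpi$ and residue field $\mathbb F((t_i-1))$. Let $\wh F_i$ be the completion. The simple components of $Q$ and $\wh Q$ are the scalar extensions $Q_i$ and $\wh Q_i$ of $\mathcal P_i$ from its centre to $F_i$ and $\wh F_i$. For a finite extension $k'/k_i$, the algebra $Q_i\otimes_{k_i}k'$ is a simple component of $Q\otimes_kk'$. Thus whatever we prove about $Q_i$ applies to it too.

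Since $|G|$ is invertible in $k$, the ring $\mathcal P$ is separable over $k[t^{\pm1}]$. So $\mathcal P_i$ is an Azumaya algebra on $\mathbb G_m$. By Faddeev's theorem its class over $k_i(Y)$ is
\[
\beta+(\chi,Y),\qquad\beta\in\operatorname{Br}(k_i),\quad\chi\in H^1(k_i,\Q/\Z).
\]
Over $L$ this becomes the class of the centraliser $\Delta[Y^{\pm1}]$ of $L$, which is constant. Hence $\chi$ has $p$-power order. We view $\chi$ as a character of $k_i^\times$ by $\chi(c)=\inv(\chi,c)$. The fibre of $\mathcal P_i$ at a closed point $\p$, where $Y$ takes the value $y$, has Hasse invariant
\begin{equation}\label{inv}
\inv_\p=\chi(N_{k_i(y)/k_i}y)+[k_i(y):k_i]\inv\beta.
\end{equation}
Its index is the order $d_\p$ of $\inv_\p$. Let $\mathcal A$ be the localisation of $\mathcal P_i$ or of $\mathcal P_i\otimes\mathcal R_i$ at $\p$, of rank $n^2$ over its centre. Its simple module has dimension $nd_\p$ over the residue field. Hence, for regular $a\in\mathcal A$,
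\begin{equation}\label{length}
\ord_\p\nr(a)=d_\p\cdot\operatorname{length}_{\mathcal A}(\mathcal A/\mathcal Aa).
\end{equation}
The same holds with $\mathcal D_i$ in place of $\mathcal P_i$.

\begin{definition}
Let $w$ be the order of $\chi$ on $O_i^\times$. Put $\iota_0=\chi(b^{-1})+q\inv\beta$. Let $m$ be the order of $w\iota_0$, and put $s=s_i=wm$. For $x\in F_i^\times$ put
\[
\iota(x)=\sum_{\p\in\Sigma_i}\ord_\p(x)\inv_\p.
\]
\end{definition}

\begin{lemma}\label{normal}
1) The $\inv_\p$ with $\p\in\Sigma_i$ take every value in $\iota_0+\frac1w\Z/\Z$ infinitely often. \\
2) If $m=1$, then the class of $Q_i$ is $(\chi',cY)$, with $c\in k_i^\times$ and $\chi'$ totally ramified of order $w$. \\
3) The unramified extension of $k_i$ of degree $m$ replaces $(w,m)$ by $(w,1)$. In particular, $\ind Q_i$ divides $s$.
\end{lemma}
\pf 1) Apply (\ref{inv}) to the points $t_i=c$, with $c$ a principal unit of $k_i$. They have degree $q$, and the norm of $y$ is $(-1)^{q+1}c/b$.

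2) For unramified $\psi$ the class $(\psi,t_i)=(\psi,b)+(q\psi,Y)$ vanishes over $F_i$, because it comes from $\operatorname{Br}(O_i[[t_i-1]])=0$. Subtracting it changes $\beta$ and $\chi$ but not $w$ or $\iota_0$. Taking $\psi$ with $wq\psi=w\chi$, we may assume $w\chi=0$. Then $m=1$ means $wq\beta=0$. If $q=1$, then $\beta=(\chi,c)$ for some $c$, and we are done. If $q>1$, then $\ord b$ is prime to $p$, so $\beta=(\psi,b)$ for an unramified $\psi$ with $wq\psi=0$. We take $\chi'=\chi-q\psi$ and $c=1$.

3) The norm is surjective on units, and $\iota_0$ is multiplied by $m$. \qed

\subsection{The norm theorem}

\begin{theorem}[Kato \cite{Kato1}, {\cite[\S3.1]{Kato2}}]\label{kato}
Let $F$ be a complete discretely valued field whose residue field is a local field with finite residue field. There is an injective homomorphism $\operatorname{Br}(F)\to\operatorname{Hom}(F^\times,\Q/\Z)$ which sends the class of $D$ to a character with kernel $\nr(D^\times)$. In particular $F^\times/\nr(D^\times)$ is cyclic, of order the exponent $\exp D$.
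\end{theorem}

\begin{proposition}\label{norms}
1) The map $\iota$ extends by continuity to an isomorphism from $\wh F_i^\times/\nr(\wh Q_i^\times)$ to $\frac1s\Z/\Z$. Both $Q_i$ and $\wh Q_i$ have index and exponent $s$. \\
2) $SK_1(\wh Q_i)=1$. \\
3) An element $x\in F_i^\times$ lies in $\nr(Q_i^\times)$ if and only if $d_\p\mid\ord_\p(x)$ for all $\p\in\Sigma_i$. \\
4) $SK_1(Q_i)=1$.
\end{proposition}
\pf 1) Let $x\in F_i$ be close to $1$. Extend it by $1$ in the other components and apply lemma \ref{weier}, with $n$ large. The component of $f$ in $k_i(Y)$ has the same divisor as $x$ on $\Sigma_i$, and no other zeros or poles on $\mathbb G_m$. Moreover $f(\infty)=1$ and $f(0)\in1+p^nO_i$. By (\ref{inv}) we get $\iota(x)=\chi(f(0)/f(\infty))=0$. So $\iota$ is continuous.

By (\ref{length}) it kills $\nr(Q_i^\times)$, and hence $\nr(\wh Q_i^\times)$. Lemma \ref{normal} and theorem \ref{kato} now give
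\[
s\leq|\operatorname{Im}\iota|\leq\exp\wh Q_i\leq\ind\wh Q_i\leq\ind Q_i\leq s,
\]
and all the claims follow.

2) We follow the argument of S. Wang \cite{Wang}. Let $F$ be a field of characteristic zero as in theorem \ref{kato}, and $D$ a central division algebra over $F$ with $\exp D=\ind D$. We show by induction on the index that $SK_1(D)=1$. By primary decomposition we may assume that the index is a power of a prime $\ell$, and greater than $1$.

Let $\nr(x)=1$ and choose a maximal subfield containing $x$. Extensions of $F$ of degree prime to $\ell$ are injective on $SK_1$ and preserve index and exponent. So we may assume that this subfield contains a cyclic extension $E/F$ of degree $\ell$. Let $C$ be the centraliser of $E$. The composite
\[
F^\times/\nr(D^\times)\rightarrow E^\times/\nr_C(C^\times)\xrightarrow{N_{E/F}}F^\times/\nr(D^\times)
\]
is the $\ell$-th power map, so its image has order $\ind C$. The middle group has order $\exp C$. Hence $\exp C=\ind C$ and the first map is onto.

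Let $g\in D^\times$ induce a generator $\sigma$ of $\operatorname{Gal}(E/F)$. By Hilbert 90, $\nr_C(x)=a/\sigma(a)$. Changing $a$ by an element of $F^\times$, we may take $a=\nr_C(c)$. Then $x[c,g]^{-1}\in C$ has reduced norm one, and induction applies.

3) Necessity is (\ref{length}). Conversely, such an $x$ has $\iota(x)=0$, so it lies in $\nr(\wh Q_i^\times)$. After multiplying by an element of $\nr(Q_i^\times)$ we may assume that it is close to $1$. Write $ux=f$ as in 1). By the binomial series $u$ is an $s$-th power in $F_i$, hence a reduced norm.

The ring $\mathcal D_i$ is a principal ideal domain. For each $\p$ choose a generator $a_\p\in1+X^{-1}\Delta[X^{-1}]$ of a maximal left ideal containing $\p$. Then $\nr(a_\p)$ has divisor $d_\p\p$ on $\mathbb G_m$. Its value at $\infty$ is $1$, because $a_\p-1$ is topologically nilpotent in the completion at $\infty$. Therefore $f=\prod_\p\nr(a_\p)^{\ord_\p(f)/d_\p}$.

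4) Let $x\in Q^\times$ have reduced norm one. By 2) it is a product of commutators in $\wh Q^\times$. Approximating these, we may assume that $x$ is close to $1$. Write $ux=f$ as in lemma \ref{weier}. Each component of $\nr(f)=\nr(u)$ is a rational function with no zeros or poles on $\mathbb G_m$. Its value at $\infty$ is $1$, since $f\in1+\gamma^{-1}k[H][[\gamma^{-1}]]$. So $\nr(f)=\nr(u)=1$, and $u$ is a product of commutators by lemma \ref{small}.

It remains to treat $f$, which defines a class in $K_1$ of the skew field of fractions of $\mathcal D_i$. This is the classical computation for skew rational function fields. By (\ref{length}) and the localisation sequence, the class comes from $K_1(\mathcal D_i)$. By the Euclidean algorithm it is represented by a unit $\delta X^j$ with $\delta\in\Delta^\times$. Taking reduced norms gives $j=0$ and $N_{L/k_i}\nr_\Delta(\delta)=1$. Since $\nr_\Delta:K_1(\Delta)\to L^\times$ is bijective, Hilbert 90 shows that $\delta$ is congruent to some $[\delta',X]$ modulo $[\Delta^\times,\Delta^\times]$. \qed

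\begin{remark}\label{dense}
By 2), the elements of reduced norm one in $Q_i$, or in its underlying division algebra $D$, are dense among those of the completion. Consequently an element $a\in\nr(D^\times)$ close enough to $1$ is the reduced norm of an element of $D$ in a prescribed neighbourhood of $1$. Indeed, if $a=\nr(d)$, we approximate the element $a^{1/s}d^{-1}$ of reduced norm one.
\end{remark}

\section{Commutators close to $1$}

Let $D$ be the division algebra underlying $Q_i$, and put $F=F_i$. By proposition \ref{norms} its completion $\wh D$ is a division algebra. So the valuation of $F$ extends to a valuation $v$ of $D$, which we normalise by $v(D^\times)=\Z$. Put
\[
U^0=D^\times,\qquad U^n=\{x:v(x-1)\geq n\}\quad(n\geq1),\qquad W^n=[D^\times,U^n].
\]
The $W^n\subset U^n$ are abstract commutator subgroups. No closure is taken.

\begin{theorem}\label{comm}
For every $N$ there is an $n$ such that every element of $U^n$ of reduced norm one lies in $W^N$.
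\end{theorem}

This is trivial if $s=1$, so we assume $s>1$.

\subsection{A cyclic subfield}
We choose a cyclic extension $k'/k_i$ of degree $r$ such that $E=Fk'$ lies in $D$, an element $X\in D^\times$ inducing a generator $\sigma$ of $\operatorname{Gal}(E/F)$, and an element $\omega$. There are two cases.

\medskip\noindent\emph{Tame case: $m>1$.} Let $k'$ be unramified of degree $r=m$. Then $D\otimes_FE$ has index $s/m$, so $E$ embeds in $D$. The element $X$ exists by the Skolem--Noether theorem. Let $\omega$ be a root of unity of order prime to $p$ with $k'=k_i(\omega)$.

\medskip\noindent\emph{Wild case: $m=1$.} By lemma \ref{normal}, $D=\bigoplus_{0\leq j<w}FL'X^j$. Here $L'/k_i$ is cyclic and totally ramified of degree $w$, the element $X$ induces a generator of its Galois group, and $X^w=cY$. Let $k'\subset L'$ have degree $r=p$ over $k_i$, and let $\omega$ be a uniformiser of $L'$.

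\medskip
In both cases let $C$ be the centraliser of $E$, and $\N$ the group generated by $C^\times$ and $X$. Then $\omega\in C$ and $D=\bigoplus_{0\leq j<r}CX^j$. The algebra $C$ has index $s/r$ and underlies $Q_i\otimes_{k_i}k'$. We write $\gr$ for graded rings with respect to $v$, and we use the same letter for an element and its leading term.

\begin{lemma}\label{graded}
We have $v(\sum_{j<r}c_jX^j)=\min_jv(c_jX^j)$ for $c_j\in C$. In the tame case each $\gr_nD$ lies in a single $(\gr C)X^j$. In the wild case $\gr D=(\gr F)^{1/w}$ is commutative, the $\omega^jX^l$ with $0\leq j,l<p$ form a basis of it over $(\gr D)^p$, and those with $l=0$ span $\gr C$.
\end{lemma}
\pf In the tame case, conjugation by $\omega$ acts on $CX^j$ as left multiplication by $\omega/\sigma^j(\omega)$. These roots of unity have distinct residues, so the projections onto the $CX^j$ do not decrease $v$. This is the first claim. Now $\varpi$ is a unit of $\mathcal R_i$, hence a reduced norm from $D$. On the other hand $\nr_D(C^\times)\subset N_{E/F}E^\times$, and $E/F$ is unramified of degree $m$. So $v(C^\times)$ has index at least $m$ in $\Z$, and the $m$ cosets $v(C^\times X^j)$, which cover $\Z$, are distinct.

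In the wild case, $t_i,\varpi$ is a $p$-basis of $\gr F=\mathbb F((t_i-1))[\varpi^{\pm1}]$. By (\ref{monomials}) the pair $\pi_i,cY$ is obtained from it by an invertible monomial substitution with coefficients in $\mathbb F^\times$. So it is also a $p$-basis. In $\gr D$ the elements $\omega$ and $X$ commute, as $L'/k_i$ is totally wildly ramified. Up to $\mathbb F^\times$ they are $w$-th roots of $\pi_i$ and $cY$. So they generate $(\gr F)^{1/w}$, which has degree $w^2=[D:F]$ over $\gr F$ and is therefore all of $\gr D$. In the same way $\gr C=(\gr F)[\omega,X^p]$. All the claims follow. \qed

\subsection{A normal form for products of commutators}

\begin{lemma}\label{u1}
$[U^1,U^n]\subset W^{n+1}$ for all $n\geq0$.
\end{lemma}
\pf For $n=0$ this is the definition. Let $n\geq1$ and $1\neq u=1+x\in U^1$. Write an element of $U^n$ as $1+bu$, and put $c=b(1+b)^{-1}$. Then $1+ub=(1+xc)(1+b)$ and $1+bu=(1+b)(1+cx)$. Hence
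\[
[u,1+bu]=(1+ub)(1+bu)^{-1}=[1+xc,(1+b)x^{-1}],
\]
and $1+xc\in U^{n+1}$. \qed

\begin{lemma}\label{form}
For every $n$, every element of $[D^\times,D^\times]$ is congruent modulo $W^n$ to $h[y,\omega]$, for some $h\in[\N,\N]$ and $y\in D^\times$.
\end{lemma}
\pf We first show that every element of $W^n/W^{n+1}$ has the form $h[y,\omega]$ with $h\in[\N,\N]$ and $y\in U^n$, and with $y\in U^1$ in the tame case.

\medskip\noindent{\bf Step 1.} \emph{The tame case.} By lemma \ref{graded}, $D^\times=\N U^1$. This settles $n=0$, with $y=1$.

Let $n\geq1$. By lemma \ref{u1} the group $V=U^n/W^{n+1}$ is abelian and $U^1$ acts trivially on it. So $W^n/W^{n+1}=[\N,V]$. The subgroup $V_0=U^{n+1}/W^{n+1}$ is fixed by $\N$. If $n\in v(C^\times)$, then $V$ is generated by $V_0$ and $C\cap U^n$, and we take $y=1$. Otherwise conjugation by $\omega$ multiplies $V/V_0=\gr_nD$ by a scalar other than $1$, so that $V=V_0[V,\omega]$. Since $\N$ normalises $\langle\omega\rangle$, the subgroup $[V,\omega]=\{[y,\omega]:y\in V\}$ is stable under $\N$. It therefore contains $[\N,V]$.

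\medskip\noindent{\bf Step 2.} \emph{The wild case.} As $\gr D$ is commutative, $W^n\subset U^{n+1}$. So $W^n/W^{n+1}$ is central in $D^\times/W^{n+1}$, and we write it additively. By lemma \ref{u1} the commutator induces a bilinear pairing
\[
U^n/U^{n+1}\times D^\times/U^1\rightarrow W^n/W^{n+1},
\]
whose values generate the target.

Let $n\geq1$. The following computation is modelled on that of the graded pieces of Milnor $K$-groups in \cite[\S4]{BK}. For $a\in\gr_nD$ and homogeneous $g\neq0$, let $\langle a,g\rangle$ be the class of $[1+a,g]$. It is additive in $a$ and multiplicative in $g$. Also $\langle a,g^p\rangle=0$ and $\langle a,a\rangle=0$. Let $a\neq0$ and write $g=\sum g_\nu$, where the $g_\nu$ are nonzero monomials $c^p\omega^jX^l$ of the same degree as $g$. With $a'=a/g$ we get
\[
\langle a,g\rangle=-\langle a'g,a'\rangle=-\sum_\nu\langle a'g_\nu,a'\rangle=\sum_\nu\langle a'g_\nu,g_\nu\rangle.
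\]
So the symbols $\langle a,\omega\rangle$ and $\langle a,X\rangle$ generate. If $a=c^p\omega^jX^l$, then
\[
0=\langle a,a\rangle=j\langle a,\omega\rangle+l\langle a,X\rangle.
\]
This eliminates $\langle a,X\rangle$ when $0<l<p$. Hence every element is $\langle a_0,X\rangle+\langle a_1,\omega\rangle$ with $a_0\in\gr C$, as required.

Let $n=0$. The pairing $\{\ ,\ \}$ on $D^\times/U^1$ is alternating. It is killed by $w$, because $w$-th powers lie in $F^\times U^1$. On the residue field $\kappa_D=\gr_0D$ it is a Steinberg symbol. Since $[\kappa_D:\kappa_D^p]=p$, the group $K_2(\kappa_D)$ is $p$-divisible: in it, $\{a,b\}$ is $p$ times the transfer of $\{a^{1/p},b^{1/p}\}$ from $\kappa_D^{1/p}$ (an observation of Bass and Tate). So the pairing vanishes on $\kappa_D^\times\times\kappa_D^\times$. It follows that $W^0/W^1=\{\kappa_D^\times,g\}$ for any $g$ with $p\nmid v(g)$. If $p\nmid v(\omega)$, we take $g=\omega$. Otherwise lemma \ref{graded} shows that $p\nmid v(X)$ and $\kappa_D\subset\gr C$, and we take $g=X$.

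\medskip\noindent{\bf Step 3.} We now induct on $n$, keeping $y\in U^1$ in the tame case. Suppose that $x=h\epsilon[y,\omega]$ with $\epsilon\in W^n$. Write $\epsilon\equiv h'[y',\omega]$ modulo $W^{n+1}$ as above. Then $y$ commutes with $[y',\omega]$ modulo $W^{n+1}$, by centrality in the wild case and by lemma \ref{u1} in the tame case. Hence
\[
x\equiv hh'\cdot y[y',\omega]y^{-1}\cdot[y,\omega]=hh'[yy',\omega]\pmod{W^{n+1}}.
\]
\qed

\begin{lemma}\label{near}
There is a constant $n_0\geq0$ such that, for all $n\geq1$, the relation $[y,\omega]\in C^\times U^{n+n_0}$ implies $y\in\N U^n$.
\end{lemma}
\pf Choose a polynomial $f$ over $O_i$ such that $\eta=f(\omega)$ generates $k'$ over $k_i$. Let $n_0$ be the largest valuation of a difference of two distinct conjugates of $\eta$.

By hypothesis there is $a\in C$ with $v(y\omega-ay)\geq v(y)+n+n_0$. Write $y=\sum y_j$ with $y_j\in CX^j$. By lemma \ref{graded}, each nonzero $y_j$ satisfies
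\[
v(y_j\omega y_j^{-1}-a)\geq n+n_0+v(y)-v(y_j).
\]
Choose $l$ with $v(y_l)=v(y)$. The same lower bound then holds for $y_j\omega y_j^{-1}-y_l\omega y_l^{-1}$. Applying $f$, it holds for $\sigma^j(\eta)-\sigma^l(\eta)$. For $j\neq l$ this forces $v(y_j)\geq v(y)+n$. Thus $y\in y_lU^n$. \qed

\medskip
\noindent{\bf Proof of theorem \ref{comm}:} We use induction on $s$, over all coefficient rings at once. Let $x\in U^{n+n_0}$ have reduced norm one. By proposition \ref{norms} and lemma \ref{form}, $x\equiv h_0[y,\omega]$ modulo $W^{n+n_0}$, with $h_0\in[\N,\N]\subset C^\times$. Lemma \ref{near} gives $y\in\N U^n$. Hence $x\equiv h$ modulo $W^n$, for some $h\in[\N,\N]\cap U^n$.

As $[\N,\N]=[\N,C^\times]$, the element $\lambda=\nr_C(h)$ equals $a/\sigma(a)$ for some $a\in\nr_C(C^\times)$. We want to choose $a$ close to $1$. The element
\[
a_1=\frac1r\sum_{j=0}^{r-1}\lambda\,\sigma(\lambda)\cdots\sigma^{j-1}(\lambda)
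\]
tends to $1$ as $n\to\infty$, uniformly in $x$, and $\lambda\sigma(a_1)=a_1$. So for large $n$ the element $f=a/a_1$ lies in $F^\times\cap\nr_C(\wh C^\times)$. Then $f^r=N_{E/F}(f)\in\nr(\wh D^\times)$. Since $\wh F^\times/\nr(\wh D^\times)$ is cyclic of order $s$, we get $f\in(\wh F^\times)^{s/r}\nr(\wh D^\times)$. Thus $f$ is a limit of elements of
\[
(F^\times)^{s/r}\nr(D^\times)\subset F^\times\cap\nr_C(C^\times).
\]
Dividing $a$ by such an element, we may assume that $a$ is as close to $a_1$ as we like.

By remark \ref{dense}, applied to $C$, we have $a=\nr_C(c)$ with $c\in C\cap U^{n'}$. Here $n'\leq n$ depends only on $n$ and tends to infinity with it. Then $[c,X]\in W^{n'}$, and $h[c,X]^{-1}\in C\cap U^{n'}$ has reduced norm one in $C$. By the theorem for $C$, it lies in $W^N$ when $n$ is large. So does $x$. \qed

\section{The completed algebra}\label{completed}

\noindent{\bf Assumption:} In this section $p$ is odd, $O$ is unramified and $\G$ is pro-$p$.

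\medskip
The rings $B$ and $B'$ are then local. Put $\kappa=\wh R/p\wh R$. The residue fields of $B$, $B'$ and $\wh R'$ are all equal to $\kappa^{1/p^e}$. We use R. Oliver's method of dividing by a central element of order $p$ \cite[chapters 6--8]{Ol}.

\subsection{The logarithm}
For a ring $\mathcal A$, write $\mathcal A_\natural$ for its quotient by the group $[\mathcal A,\mathcal A]$ of additive commutators. The $\wh R$-module $B_\natural$ is free on the conjugacy classes of the standard basis. Let $\varphi$ be induced by Frobenius on $O$ and by $g\mapsto g^p$. It acts on $\wh R$ and on $B_\natural$.

Let $\mathfrak a$ be the kernel of the map from $B$ to the corresponding algebra for $\G^{ab}$. By \cite[\S4]{Ka1} (see also \cite{Ka2,SV}), $\log:1+\mathfrak a\to B_\natural[1/p]$ is a homomorphism, and $\mathcal L=(1-\varphi/p)\log$ takes values in $B_\natural$.

Let $z\in H$ be central in $\G$ of order $p$, and put $\xi=1-z$. Then $\xi^p\equiv-p\xi$ modulo $p\xi^2$. So $p\xi\in\xi^2B$, and for $y$ in $B$ or $B'$ we have
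\begin{equation}\label{logs}
\begin{aligned}
\log(1+\xi y)&\equiv\xi(y-y^p)\pmod{\xi^2},\\
\log(1+\xi^ny)&\equiv\xi^ny\pmod{\xi^{n+1}}\qquad(n\geq2).
\end{aligned}
\end{equation}

\begin{remark}\label{g0}
Suppose that $hgh^{-1}=zg$. The closed subgroup $\mathcal E$ generated by $g,h,t$ has commutator subgroup $\langle z\rangle$. As $\mathcal E/(\mathcal E\cap H)$ is procyclic, some $g_0\in\mathcal E\cap H$ is not central in $\mathcal E$. This $g_0$ is conjugate to $zg_0$.
\end{remark}

The next lemma is of a well known type (compare \cite[theorem 6.6]{Ol}).

\begin{lemma}\label{onto}
$\mathcal L(1+\mathfrak a)$ contains the image of $\mathfrak a$ in $B_\natural$.
\end{lemma}
\pf We induct on $|[\G,\G]|$. If $\G$ is not abelian, then, being nilpotent, it has a central commutator $z$ of order $p$. By induction it suffices to obtain the class of $\xi a$ for every $a\in B$. Since $\varphi$ kills these classes, $\mathcal L=\log$ on $1+\xi B$. By (\ref{logs}) and successive approximation, $\log(1+\xi^2B)$ is the image of $\xi^2B$.

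Take $g_0$ as in remark \ref{g0}, and $r\in\wh R$ such that $b=a^{p^e}+rg_0$ lies in the radical. Put $y=\sum_{0\leq j<e}a^{p^j}+\sum_{j\geq0}b^{p^j}$. The $p$-th power map is additive on $B_\natural/p$, so $y-y^p=a+rg_0$ there. As $\xi g_0\in[B,B]$, the class of $\log(1+\xi y)$ is that of $\xi a$ modulo $\xi^2B$. \qed

\subsection{The group $SK_1(B)$}
Let $\ov H_2(G)$ be the quotient of $H_2(G,\Z)$ by the images of $H_2$ of all abelian subgroups. Oliver proved that $SK_1(O[G])\cong\ov H_2(G)$ \cite[chapter 8]{Ol}. The extension of this theorem in \cite{CPT} includes the $p$-adically completed Laurent series ring over $O$ as a coefficient ring. For this ring it reads as follows.

\begin{theorem}[Chinburg, Pappas and Taylor]\label{cpt}
For a finite $p$-group $G$, we have $SK_1(\wh R[G])\cong\ov H_2(G)\otimes\wh R/(1-\varphi)\wh R$.
\end{theorem}

As $\wh R'$ is isomorphic to $\wh R$, this computes $SK_1(B')$. To pass to the twisted group ring $B$ we prove the following.

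\begin{proposition}\label{twist}
The map $SK_1(B)\to SK_1(B')$ is bijective.
\end{proposition}

\begin{lemma}\label{descent}
Let $z$ and $\xi$ be as above. If $x\in1+\xi B'$ and $\nr(x)\in Z(\wh Q)$, then the class of $x$ in $K_1(B')$ is represented by an element of $1+\xi B$.
\end{lemma}
\pf For $0\leq j\leq e$ put $\kappa_j=\kappa^{1/p^j}$ and $\ov B_j=\kappa_j\otimes_\kappa B/(p,\xi)$. For $n\geq1$, the map $y\mapsto1+\xi^ny$ identifies $\ov B_e$ with $(1+\xi^nB')/(1+\xi^{n+1}B')$. Let $I_n\subset\ov B_e$ be the image of $[B'^\times,B'^\times]\cap(1+\xi^nB')$. The commutators $[1+\xi^ny,g]$ show that $[\ov B_e,\ov B_e]\subset I_n$. Let $\Omega$ be the set of standard basis elements $g$ which are conjugate to $zg$.

\medskip\noindent{\bf Step 1.} We claim that for $g\in\Omega$,
\[
\kappa_eg\subset I_n\quad(n\geq2),\qquad\kappa_jg\subset I_1+\ov B_{j-1}\quad(j\geq1).
\]
Let $hgh^{-1}=zg$. The first claim follows from $[1+\xi^{n-1}rg,h]\equiv1+\xi^nrg$ modulo $\xi^{n+1}$.

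For the second, take $\mathcal E$ and $g_0$ as in remark \ref{g0}. A group is not a union of two proper subgroups, so some $h_0\in\mathcal E$ commutes with neither $g$ nor $g_0$. The $\kappa_j$-span $\mathcal C$ of $\mathcal E$ in $\ov B_j$ is a commutative Artinian local ring. It has a $\kappa_j$-linear derivation $\delta$, given by $\delta(g')=\nu g'$ when $h_0g'h_0^{-1}=z^\nu g'$. Lifting $u\in\mathcal C^\times$ and forming $[u,h_0]$, we see that $\delta(u)/u\in I_1$.

Let $r\in\kappa_j$, let $a$ be the residue of $rg$, and put $y_1=rg-a^{p^e}g_0$. Its residue $a-a^{p^e}$ has the form $c-c^p$. By Hensel's lemma $y_1=y-y^p$ for some $y\in\mathcal C$. Then $\delta^{p-1}(y)=\delta^{p-1}(y_1)=y_1$.

We now argue as in Cartier's criterion for logarithmic derivatives. By Jacobson's formula, the operator $\nabla=\delta-y$ on $\mathcal C$ satisfies $\nabla^p=\delta^p-y^p-\delta^{p-1}(y)=\nabla$. So $1$ is a sum of eigenvectors with eigenvalues in $\mathbb F_p$, and one of them is a unit $u$. Multiplying $u$ by a power of $g$, we arrange that $\nabla u=0$. Thus $y=\delta(u)/u\in I_1$. Finally $rg-y=a^{p^e}g_0-y^p\in\ov B_{j-1}$.

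\medskip\noindent{\bf Step 2.} Let $x=1+\xi^ny$, with $n\geq1$. The reduced trace identifies $B'_\natural[1/p]$ with the centre of $B'[1/p]$, and takes $\log x$ to $\log\nr(x)$. So the class of $\log x$ lies in $B_\natural[1/p]$. As an $\wh R'[z]$-module, $B'_\natural$ is a direct sum over the conjugacy classes of $G/\langle z\rangle$. The summands of the classes not coming from $\Omega$ are free of rank one. Hence, by (\ref{logs}), the coefficients of these classes in the image of $y$ (if $n\geq2$) or of $y-y^p$ (if $n=1$) in $(\ov B_e)_\natural$ lie in $\kappa$.

For $n\geq2$, step 1 gives $y\in\ov B_0+I_n$. Let $n=1$, and suppose that $y\in\ov B_j$ with $j\geq1$. Then $y^p\in\ov B_{j-1}+[\ov B_j,\ov B_j]$, so step 1 gives $y\in\ov B_{j-1}+I_1$. Multiplying $x$ by commutators and repeating, we reach $y\in\ov B_0$. In either case, commutators and an element of $1+\xi B$ move $x$ into $1+\xi^{n+1}B'$. This preserves the hypothesis on $\nr(x)$.

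\medskip\noindent{\bf Step 3.} We may therefore assume that $x$ is close to $1$. By lemma \ref{small} it has the class of a central element $c$ close to $1$. On each $\wh R'\otimes\wh Q_i$, the element $c$ is a root of $\nr(x)$ given by the binomial series. So $c\in\wh Q\cap B'=B$. Its image in $B/\xi B$ has reduced norm one, and hence equals $1$. \qed

\medskip
\noindent{\bf Proof of proposition \ref{twist}:} Let $\widetilde H\to H$ be a $\Gamma/\Gamma^{p^e}$-equivariant surjection of finite $p$-groups. Let $\widetilde B$ and $\widetilde B'$ be the algebras of $\widetilde H\rtimes\Gamma$. We claim that
\begin{equation}\label{fibre}
SK_1(\widetilde B)\rightarrow SK_1(B)\times_{SK_1(B')}SK_1(\widetilde B')
\end{equation}
is onto. It suffices to treat a central kernel $\langle z\rangle$ of order $p$. Given $(x,x')$ on the right, lift $x$ to a unit $u$ of $\widetilde B$. Then $x'u^{-1}$ is represented in $1+\xi\widetilde B'$ and has reduced norm $\nr(u)^{-1}$. By lemma \ref{descent} it is represented by some $u_1\in1+\xi\widetilde B$, and $u_1u$ maps to $(x,x')$. This proves the claim. Applied to $H\to1$, it gives the surjectivity in the proposition, since $SK_1$ vanishes for the commutative local rings attached to the trivial group.

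Now let $x\in SK_1(B)$ vanish in $K_1(B')$. By lemma \ref{small} it is enough to show that $x$ vanishes in $K_1(B/p^\nu)$ for every $\nu$. Let $\mathcal F$ be the quotient of
\[
\bigoplus_{0\leq j<p^e}\wh R\langle T_h:h\in H\rangle\gamma^j,\qquad\gamma T_h\gamma^{-1}=T_{\gamma h\gamma^{-1}},\quad\gamma^{p^e}=t,
\]
by the terms of degree at least $n$ in the noncommuting variables $T_h$. We take $n$ so large that $T_h\mapsto h-1$ defines a map $\mathcal F\to B/p^\nu$. Put $N=\nu+\ord_p(n!)$. Let $\widetilde H\subset(\mathcal F/p^N)^\times\times H$ be the finite $p$-group generated by the $(1+T_h,h)$. The map $\widetilde B\to B/p^\nu$ factors through $\mathcal F/p^N$.

By (\ref{fibre}), $x$ lifts to a unit of $\widetilde B$ which vanishes in $K_1(\widetilde B')$. Let $u$ be its image in $\mathcal F/p^N$. Its term of degree zero is $1$, being the reduction of a component of the reduced norm. Let $\delta$ be the derivation which multiplies terms of degree $j$ by $j$. Then $u\mapsto u^{-1}\delta(u)$ induces a homomorphism $K_1(\mathcal F/p^N)\to\mathcal F_\natural/p^N$, compatible with the free scalar extension to $\wh R'$. So it kills our $u$.

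The module $[\mathcal F,\mathcal F]$ is spanned by differences of basis monomials, so $\mathcal F_\natural$ is free over $\wh R$. If $u_j$ is the lowest term of $u-1$, of degree $j$, then $ju_j=0$ in $\mathcal F_\natural/p^N$. Hence, modulo $p^{N-\ord_p(j)}$, the term $u_j$ is a sum of elements $ab-ba$, with $a$ and $b$ homogeneous of total degree $j$. We remove it by multiplying with the elements $(1+ba)(1+ab)^{-1}$, which vanish in $K_1$. Doing this for $j=1,\dots,n-1$, with the modulus lowered at each step, shows that $u$ vanishes in $K_1(\mathcal F/p^\nu)$. \qed

\section{The main result}

\subsection{The maps $\partial$ and $\theta^G_S$}
In the next definition $p$, $O$ and $H$ are arbitrary.

\begin{definition}
Let $K_1(B)_Q$ be the group of those $x\in K_1(B)$ with $\nr(x)\in Z(Q)$. Put
\[
\mathfrak S=\bigoplus_i\ker\Big(\bigoplus_{\p\in\Sigma_i}\tfrac1{d_\p}\Z/\Z\xrightarrow{\ \mathrm{sum}\ }\Q/\Z\Big).
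\]
Define $\partial:K_1(B)_Q\to\mathfrak S$ by $\partial(x)=(\ord_\p(\nr x)\inv_\p)_\p$. The sums vanish by proposition \ref{norms}.
\end{definition}

Under the assumption of section \ref{completed} we recall Kakde's maps. For $P\leq G$ let $U_P$ be its inverse image in $\G$. Put $A_P=\Lambda_O(U_P^{ab})_S$ and let $B_P$ be its completion. The norm to $U_P$, followed by abelianisation, gives maps
\[
\theta^G_S:K_1(A)\rightarrow\prod_{P\leq G}A_P^\times,\qquad\wh\theta^G=(\theta_P)_P:K_1(B)\rightarrow\prod_{P\leq G}B_P^\times.
\]
For $P$ normal in $P'$, let $T_{P,P'}$ be the image of $x\mapsto\sum_{g\in P'/P}gxg^{-1}$ on $A_P$ (resp.\ $B_P$), and put $T_P=T_{P,N_GP}$. For cyclic $P\neq1$ put $\alpha_P(x)=x^p/N(x)$, where $N$ is the norm to the algebra of $U_{P^p}$. Put $\alpha_1(x)=x^p/\varphi(x)$.

\begin{definition}[\cite{Ka2}]
$\Phi^G_S$ (resp.\ $\wh\Phi^G$) is the group of tuples $(x_P)$ in $\prod A_P^\times$ (resp.\ $\prod B_P^\times$) with the following properties. \\
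M1. If $[P',P']\leq P\leq P'$, then the norm of $x_{P'}$ equals the projection of $x_P$ in the algebra of $U_P/[U_{P'},U_{P'}]$. \\
M2. $x_{gPg^{-1}}=gx_Pg^{-1}$ for all $g\in G$. \\
M3. If $[P':P]=p$, then $ver(x_{P'})\equiv x_P\pmod{T_{P,P'}}$. Here $ver$ is induced by the transfer and by Frobenius on $O$. \\
M4. If $P$ is cyclic, then $\alpha_P(x_P)\equiv\prod_{P'}\varphi(\alpha_{P'}(x_{P'}))\pmod{pT_P}$. The product is over the cyclic $P'\supset P$ with $[P':P]=p$.
\end{definition}

\begin{remark}
We follow the published version \cite{Ka2} in using all subgroups of $G$. The cyclic subgroups used in \cite{Ka1} do not suffice: for $\G=(\Z/p)^2\times\Gamma$ and $e=0$, the elements of $H$ have trivial norm to $U_P$ for every cyclic $P$.
\end{remark}

We use the following results from \cite[\S5]{Ka2} and \cite{SV}. The images of $\theta^G_S$ and $\wh\theta^G$ lie in $\Phi^G_S$ and $\wh\Phi^G$, and $\Phi^G_S=\wh\Phi^G\cap\prod A_P^\times$. The $\wh R$-linear maps
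\[
\tr_P:B_\natural\rightarrow B_P,\qquad g\mapsto\sum_{x\in\G/U_P,\ x^{-1}gx\in U_P}x^{-1}gx,
\]
identify $B_\natural[1/p]$ with the tuples in $\prod B_P[1/p]$ satisfying M2 and the analogue of M1 for traces. Finally, $\log\circ\,\theta_P=\tr_P\circ\log$ on $1+\mathfrak a$.

For a continuous representation $\rho$ over $\ov k$ of an open subgroup of $\G$, let $\rho_*$ be the map on its algebras induced by $g\mapsto\rho(g)g_\Gamma$. If $\psi$ is a continuous character of $U_P$ and $x\in A_P^\times$, then $\psi_*(x)$ is a quotient of power series in $\gamma-1$. We denote its order at $\gamma=1$ by $\ord_\psi(x)$.

\subsection{Statement of the main theorems}

\begin{theorem}\label{main1}
For every prime $p$, every $O$ and every finite $H$, the sequence
\[
1\rightarrow K_1(\Lambda_O(\G)_S)\rightarrow K_1(\wh{\Lambda_O(\G)_S})_Q\xrightarrow{\ \partial\ }\mathfrak S\rightarrow0
\]
is exact. In particular $SK_1(\Lambda_O(\G)_S)\cong SK_1(\wh{\Lambda_O(\G)_S})$. The group $\mathfrak S$ vanishes if $Q$ is a product of matrix algebras over fields, and is infinite otherwise.
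\end{theorem}

\begin{theorem}\label{main2}
Let $p$ be odd, $O$ unramified and $\G$ pro-$p$. There is an exact sequence
\[
0\rightarrow SK_1(O[G])\otimes\frac{\wh R}{(1-\varphi)\wh R}\rightarrow K_1(\Lambda_O(\G)_S)\xrightarrow{\ \theta^G_S\ }\Phi^G_S\rightarrow\mathfrak S\rightarrow0.
\]
A tuple $(x_P)\in\Phi^G_S$ lies in the image of $\theta^G_S$ if and only if it satisfies \\
M5. Whenever $\psi$ is a continuous character of $U_P$ and $\operatorname{Ind}_{U_P}^{\G}\psi$ is irreducible, $\ord_\psi(x_P)$ is divisible by the Schur index of $\operatorname{Ind}_{U_P}^{\G}\psi$ over $k$.
\end{theorem}

\begin{remark}
Modulo $p$, the group $\wh R/(1-\varphi)\wh R$ is the infinite group $\kappa/\{a-a^p\}$. So the kernel is infinite whenever $SK_1(O[G])\neq1$.

The cokernel is already infinite for $O=\Z_p$ and $H=\Z/p^2$, with $\gamma$ acting by $1+p$ and $e=1$. The noncommutative component has $k_i=\Q_p(\mu_p)$, $Y=t$ and $\beta=0$, and $\chi$ cuts out $\Q_p(\mu_{p^2})$. Choose a principal unit $c\in k_i$ with $\chi(c)\neq0$. Consider the element of $Z(Q)$ which equals $1-(c-1)^N/(t-1)^N$ in this component and $1$ in the others. For large $N$ it is close to $1$, and so is a reduced norm from $B^\times$. It has a simple zero at $t=c$, where $d_\p=p$. The corresponding tuple satisfies M1--M4 but not M5.
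\end{remark}

\subsection{The proof}

\begin{lemma}\label{inj}
For $n$ large, every $x\in1+p^nA$ with $\nr(x)=1$ vanishes in $K_1(A)$.
\end{lemma}
\pf Write $Q=\prod M_{n_i}(D_i)$. Let $\mathcal O_i$ be the valuation ring of $D_i$, and put $\mathfrak M=\prod M_{n_i}(\mathcal O_i)$. Choose $c\geq0$ with $p^c\mathfrak M\subset A\subset p^{-c}\mathfrak M$. Let $a\in\mathfrak M$ and $b\in p^{2c+1}\mathfrak M$. Vaserstein's identity, applied to $p^ca$ and $p^{-c}b$, shows that $1+ab$ and $1+ba$ have the same class in $K_1(A)$.

Consider the homomorphism $1+p^{2c+2}\mathfrak M\to K_1(A)$. Taking $a$ to be a matrix unit, we see that it kills elementary matrices, and that its value on a diagonal entry does not depend on the position of the entry. Next let $u\in1+p^{2c+2}\mathcal O_i$, and let $d\in\mathcal O_i$ be a unit or a uniformiser. Taking $a=d$ and $b=(u-1)d^{-1}$ in the top left corner, we see that $u$ and $dud^{-1}$, placed there, have the same class. Such $d$ generate $D_i^\times$. Hence the group $W^N$ of $D_i$ is killed, for $N=(2c+2)v(p)$.

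By Gaussian elimination in $1+p^{n-c}\mathfrak M$, the element $x$ has the same class as a family $(\operatorname{diag}(x_i,1,\dots,1))_i$, with $x_i\in1+p^{n-c}\mathcal O_i$ and $\nr(x_i)=1$. Now apply theorem \ref{comm}. \qed

\medskip
\noindent{\bf Proof of theorem \ref{main1}:} We have $A/p^n=B/p^n$. So a class in $K_1(A)$ which vanishes in $K_1(B)$ is represented in $1+p^nA$ for every $n$. It has reduced norm one, and vanishes by lemma \ref{inj}.

The map $\partial$ kills $K_1(A)$ by proposition \ref{norms}. Conversely, let $b\in B^\times$ represent an element of $\ker\partial$. The same proposition gives $a\in Q^\times$ with $\nr(a)=\nr(b)$. By remark \ref{dense} we may choose $a$ so that $b^{-1}a\in1+p^nB$, with $n$ large. Then $a\in Q\cap B^\times=A^\times$, and by lemma \ref{small} it has the same class in $K_1(B)$ as $b$.

As the $\mathcal R_i$ are principal ideal domains, any element of $\mathfrak S$ has the form $(\ord_\p(f)\inv_\p)_\p$ with $f\in Z(Q)^\times$. Then $\iota$ kills each component of $f$, so $f\in\nr(\wh Q^\times)$. Multiplying by an element of $\nr(Q^\times)$ does not change the given element of $\mathfrak S$, so we may assume that $f$ is close to $1$. By the binomial series it is then the reduced norm of a central unit of $B$. So $\partial$ is onto.

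If all $s_i=1$, then all $\inv_\p$ vanish and $\mathfrak S=0$. If some $s_i>1$, then by lemma \ref{normal} a nonzero value of $\inv_\p$ occurs infinitely often on $\Sigma_i$, and $\mathfrak S$ is infinite. \qed

\medskip
The next lemma adapts the arguments of Kakde and of Ritter and Weiss, and may be known to experts (compare \cite{Ve}).

\begin{lemma}\label{surj}
Under the assumption of section \ref{completed}, the map $\wh\theta^G:K_1(B)\to\wh\Phi^G$ is onto.
\end{lemma}
\pf Let $(x_P)\in\wh\Phi^G$. As $B^\times\to B_G^\times$ is onto, we may assume that $x_G=1$. Since $T_{P,P'}$ lies in the radical of $B_P$ when $[P':P]=p$, M3 shows that every $x_P$ is $1$ modulo the radical. By M1 and M2 there is $\lambda\in B_\natural[1/p]$ with $\tr_P(\lambda)=\log x_P$ for all $P$. Put $\mu=(1-\varphi/p)\lambda$.

For cyclic $P$, let $\eta_P$ be the projection of $B_P$ onto the span of the standard basis elements which generate $P$. Then $\log\alpha_P(x_P)=p\eta_P\tr_P(\lambda)$ for $P\neq1$. Sorting the conjugates of a group element by the subgroup of $G$ they generate gives
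\[
\eta_P\tr_P(\varphi\lambda)=p\sum_{P'}\varphi(\eta_{P'}\tr_{P'}\lambda),
\]
with $P'$ as in M4, and with the extra term $\varphi(\tr_1\lambda)$ on the right when $P=1$. In both cases we obtain Kakde's formula
\[
p\,\eta_P\tr_P(\mu)=\log\Big(\alpha_P(x_P)\Big/\prod_{P'}\varphi(\alpha_{P'}(x_{P'}))\Big).
\]
By M4 the right side lies in $pT_P$, as $T_P$ is an ideal in the ring of $N_GP$-invariants. Let $g$ be a standard basis element generating $P$, with centraliser $C_G(g)$. Its coefficient in $\tr_P(\mu)$ is $[C_G(g):P]$ times the coefficient of its class in $\mu$. Its coefficient in any element of $T_P$ is divisible by $[C_G(g):P]$. Hence $\mu\in B_\natural$.

Since $\tr_G(\mu)=0$, lemma \ref{onto} gives $u\in1+\mathfrak a$ with $\mathcal L(u)=\mu$. The operator $1-\varphi/p$ is injective on $B_\natural[1/p]$, because a power of $\varphi$ maps into $\wh R[1/p]$, where $\varphi$ preserves valuations. So $\log u=\lambda$. Dividing by $\wh\theta^G(u)$, we may assume that every $\log x_P$ vanishes, so that $x_P$ has $p$-power order.

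The ring $B_P$ is the group ring of the torsion subgroup $H_P$ of $U_P^{ab}$ over a ring isomorphic to $\wh R$. By Fourier inversion the coefficients of $x_P$ are algebraic over $k$, so they lie in $O$. By the theorem of Higman and Wall \cite[chapter 7]{Ol}, the torsion of $O[H_P]^\times$ is $\mu(O)\times H_P$. Thus $x_P\in H_P$.

If $x_{P'}=1$ and $[P':P]=p$, then $x_P-1\in T_{P,P'}$ by M3. Over $\wh R$, the coefficient of the identity in any element of $T_{P,P'}$ is divisible by $p$. So $x_P=1$. By descending induction all $x_P$ equal $1$. \qed

\medskip
\noindent{\bf Proof of theorem \ref{main2}:} Let $x\in K_1(B)$. We have
\begin{equation}\label{det}
\det\rho_*(x)=\begin{cases}\psi_*(\theta_P(x))&\text{if }\rho=\operatorname{Ind}_{U_P}^{\G}\psi,\\ \rho_*(\nr x)&\text{if $\rho$ is irreducible},\end{cases}
\end{equation}
where $\rho_*(\nr x)$ is viewed as a scalar. The field $F'=\ov k\otimes_k\operatorname{Frac}\Lambda_O(\Gamma)$ splits the $\operatorname{Frac}(R)$-algebras $Z(Q)$ and $A_P[1/p]$. The coordinates are the $\rho_*$, for the irreducible representations $\rho$ of $G$, and the $\psi_*$, for the characters $\psi$ of $P$.

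As $G$ is monomial, (\ref{det}) shows that the coordinates of each of $\nr(x)$ and $\wh\theta^G(x)$ are products of coordinates of the other. So $\ker\wh\theta^G=SK_1(B)$. An element of $Z(\wh Q)$ or of $B_P$ lies in $Z(Q)$ or in $A_P$ exactly when its coordinates lie in $F'$. So the inverse image of $\Phi^G_S$ is $K_1(B)_Q$. With lemma \ref{surj} we get
\[
K_1(B)_Q/SK_1(B)\cong\Phi^G_S.
\]
The exact sequence now follows from theorem \ref{main1}, proposition \ref{twist} and theorem \ref{cpt}.

It remains to identify the condition $\partial=0$ with M5. The points $\p\in\bigcup_i\Sigma_i$ correspond to the Galois orbits of continuous irreducible representations $\rho$ of $\G$ over $\ov k$, and $d_\p$ is the Schur index of $\rho$. Each such $\rho$ is a twist of a representation of $G$ by a character of $\Gamma$, and hence has the form $\operatorname{Ind}_{U_P}^{\G}\psi$. Under $\rho_*:\mathcal R_i\to\ov k[[\gamma-1]]$, the ideal $(\gamma-1)$ lies over $\p$. The ramification index is one, since $t\mapsto\rho(t)\gamma^{p^e}$ has nonzero derivative at $\gamma=1$. So (\ref{det}) gives $\ord_\p(\nr x)=\ord_\psi(\theta_P(x))$ for $x\in K_1(B)_Q$, and the theorem follows. \qed

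\end{document}
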